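\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tP}{\tilde P}
\newcommand{\Hyp}[1]{(\mathrm{H}_{#1})}

\title{The variance of the number of particles in activated random walk in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study driven-dissipative activated random walk on $\Z^d$, $d\ge3$, at an arbitrary sleeping rate. Levine and Silvestri conjectured that the infinite-volume limit of its stationary distribution is hyperuniform, in the sense that the number of particles in a cube of side $L$ has variance $O(L^\alpha)$ for some $\alpha<d$. We show that the conjecture is false in every dimension $d\ge4$, and that in dimension three such a bound requires $\alpha\ge 8/3$. The threshold $d=4$ is the predicted upper critical dimension. The proof is non-perturbative. We control a linear balance between jumps and particle counts by super-martingales, and use it to bound the number of chances that a site has to retain a particle.
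\end{abstract}

\section{Introduction and main results}

A system displays self-organised criticality if slow driving and dissipation bring it to a critical state without the tuning of any parameter \cite{BTW}. In simulations of conservative particle systems, a striking feature of the critical state is \emph{hyperuniformity}: the number of particles in a large region fluctuates much less than it would for independent particles \cite{HL}.

Activated random walk (ARW) is a standard mathematical model for these phenomena \cite{Rolla}. Its particles are either active or asleep. An active particle jumps at rate one to a uniformly chosen neighbour. When it is alone at its site, it also falls asleep at rate $\lambda\in(0,\infty)$. A sleeping particle stays where it is until another particle arrives and wakes it. On $\Z^d$ the model has a critical density that separates fixation from sustained activity. This density is non-trivial \cite{RS,ST,T1,AFG}, does not depend on the ergodic initial law \cite{RSZ}, and tends to $\lambda/(1+\lambda)$ as $d\to\infty$ \cite{JKM1}.

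The self-organised version of the model lives on a finite set. Particles are added one at a time and are lost at the boundary. On an interval, the stationary density of this chain converges to the critical density \cite{HJJ,Forien}, and there are results on the local density \cite{HRS,JJM} and on mixing \cite{HJJM}. Fluctuations have been analysed on the complete graph with $N$ vertices. There, J\'arai, M\"onch and Taggi \cite{JMT} showed that a linear combination of particle counts stays close to zero during stabilisation, and that the process stops at a rare deviation for which it has many chances. Counting these chances locates the final number of particles up to $o(\sqrt{N\log N})$. Junge, Kaufman and Meisel \cite{JKM2} sharpened this, for the complete graph with loops, to a Gumbel limit with variance of order $N/\log N$.

For the lattice, Levine and Silvestri \cite[Conjecture~26]{LS} conjectured that in the infinite-volume stationary state the number of particles in $[1,L]^d$ has variance $O(L^\alpha)$ for some $\alpha<d$. We know of no earlier rigorous result on this conjecture for $d\ge2$. Non-rigorous work on the universality class to which ARW is thought to belong suggests that the answer depends on the dimension. Wiese \cite{Wiese} predicts $\alpha=2d-4+2\beta$, where $\beta$ is the roughness exponent of an elastic interface at depinning. This gives $\alpha\approx2.71$ for $d=3$, and $d-\alpha=(4-d)/3$ to first order in $4-d$. Ma, Pausch and Cates \cite{MPC} find $2(4-d)/9$ instead. Both expressions vanish at $d=4$.

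In this paper we prove that $d-\alpha\le\max\{0,(4-d)/3\}$ for all $d\ge3$ and all $\lambda$. In particular, the conjecture fails for $d\ge4$. The counting of chances in \cite{JMT} suggests a heuristic: many chances can suppress fluctuations, but few chances cannot. We work with a sum of particle counts weighted by the Green function. With its help we show that a small variance leaves each site with only a few relevant chances to retain a particle, and that this forces a large variance.

We now give the formal setting. Throughout, $d\ge3$ and $\lambda\in(0,\infty)$ are fixed. For a finite set $V\subset\Z^d$, let $\cS_V\eta$ be the configuration of sleeping particles obtained by running ARW from $\eta$ and removing the particles that leave $V$. We identify sleeping configurations with elements of $\{0,1\}^V$. The chain $\eta\mapsto\cS_V(\eta+\delta_x)$, with $x$ uniform in $V$ and $\delta_x$ an active particle at $x$, has a unique stationary distribution $\pi_V$ \cite{LL}.

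Write $Q_r=[-r,r]^d\cap\Z^d$ and $Q_r(x)=x+Q_r$. An \emph{infinite-volume stationary state} is a translation-invariant probability measure $\pi$ on $\{0,1\}^{\Z^d}$ which is a weak limit of measures $\mu_n$, where $\mu_n$ is a convex combination of measures $\pi_V$ with $V\supset Q_n$. Such states exist: average $\pi_{Q_{n^2}(x)}$ over $x\in Q_{n^2-n}$ and pass to a subsequence. The conjecture in \cite{LS} is stated for the exhaustion-independent limit of $\pi_V$ as $V\uparrow\Z^d$, whose existence is \cite[Conjecture~13]{LS}. If that limit exists, it is a state in our sense.

Given $\pi$, let $\rho=\pi(\eta(0)=1)$ and $N_L=\sum_{x\in[1,L]^d}\eta(x)$. Let $G_B$ be the Green function of simple random walk killed on leaving $B$. We measure the deviation of $\eta$ from density $\rho$ by
\begin{equation}\label{e:dev}
D_B(\eta)=\max_{z\in B}\Big|\sum_{x\in B}G_B(z,x)\big(\eta(x)-\rho\big)\Big|.
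\end{equation}
Our first theorem turns a bound on the variance into a very strong bound on this deviation. It is the main input for the second theorem, which is unconditional.

\begin{theorem}[Uniform deviation bound]\label{thm:flat}
Let $d\ge3$, and let $\pi$ be an infinite-volume stationary state such that
\begin{equation}\label{e:var}
\Var_\pi(N_L)=O(L^\alpha)
\end{equation}
for some $\alpha<2d$. Put $\beta_0=\max\{0,\,2-d+\alpha/2\}$. Then for all $\eps,A>0$ and all large $R$,
\[
\pi\big(D_{Q_R}>R^{\beta_0+\eps}\big)\le R^{-A}
\qquad\text{and}\qquad
\pi_{Q_R}\big(D_{Q_R}>R^{\beta_0+\eps}\big)\le R^{-A}.
\]
\end{theorem}

\begin{theorem}[Lower bound on the variance]\label{thm:main}
For every $\lambda\in(0,\infty)$ and every infinite-volume stationary state $\pi$,
\[
\limsup_{L\to\infty}\frac{\log\Var_\pi(N_L)}{\log L}\ \ge\
\begin{cases} d, & d\ge4,\\ 8/3, & d=3.\end{cases}
\]
In particular, Conjecture~26 of \cite{LS} is false for every $d\ge4$ and every $\lambda$.
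\end{theorem}

Like the conjecture, Theorem~\ref{thm:main} concerns powers of $L$. It does not exclude a variance of order $L^d/\log L$, for example. It also does not decide the conjecture for $d\le3$.

\section{The induced chain in a rectangle}\label{sec:chain}

\textit{Notation.} Put $p=\lambda/(1+\lambda)$ and $q=1-p$. Let $P$ be the transition kernel of simple random walk, $\tP=(I+P)/2$, $G=G_{\Z^d}$ and $g_0=G(0,0)$. For a finite set $B$, let $\partial B$ be its outer boundary, $\bar B=B\cup\partial B$, and $\tau_B$ the exit time. The \emph{inner boundary} consists of the sites of $B$ adjacent to $\partial B$. We write $\|f\|_B=\max_B|f|$, and $H_Bf$ for the harmonic extension of $f|_{\partial B}$ to $\bar B$. The function $G_B$ vanishes if either argument is outside $B$. For $Q\subset B$,
\begin{equation}\label{e:nested}
G_Bf=G_Qf+H_QG_Bf\ \text{ on }Q,\qquad\text{so}\qquad \|G_Qf\|_Q\le2\|G_Bf\|_B .
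\end{equation}
The standard random walk estimates that we use are listed in Section~\ref{ssec:rw}.

Constants $c,C$ may depend on $d$, $\lambda$, $\pi$ and fixed exponents, but never on a length scale or on $V$. An event depending on a scale $R$ holds \emph{with overwhelming probability} (w.o.p.) if, for every $A$, it fails with probability at most $R^{-A}$ for all large $R$, uniformly in the remaining data. We write $Y\prec a$ if $|Y|\le R^\eps a$ w.o.p.\ for every $\eps>0$. The scales in any one argument are bounded by fixed powers of each other, so it does not matter which is used. We intersect polynomially many such events without comment.

\textit{Instructions.} We use the site-wise representation \cite{RS,Rolla}, counting only jumps. Each site $x$ carries \emph{jump instructions} $J_x(1),J_x(2),\dots$, which are uniform neighbours of $x$, and \emph{marks} $\omega_x(0),\omega_x(1),\dots$, which are Bernoulli variables with mean $p$. All of these are independent. The mark $\omega_x(j)$ records whether there is a sleep instruction between the $j$th and the $(j+1)$st jump. If $x$ initially holds a sleeping particle, $\omega_x(0)$ is replaced by $1$.

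An \emph{odometer} is a finitely supported function $u:\Z^d\to\N_0$. It changes the particle counts $\eta$ to
\[
\eta^u(x)=\eta(x)-u(x)+\sum_y\#\{j\le u(y):J_y(j)=x\}.
\]
We call $u$ \emph{stable} at $x$ if $\eta^u(x)\le\omega_x(u(x))$. To \emph{topple} $x$ is to increase $u(x)$ by one. This is \emph{legal} if $u$ is not stable at $x$.

Given $b:\partial B\to\N_0$, topple each $y\in\partial B$ exactly $b(y)$ times, legally or not, and then perform legal topplings in $B$ until none is possible. Call the resulting odometer $u^{B,b}$. For $b=0$ it produces $\cS_B\eta$, and we call it the odometer of $\eta$ in $B$. Legal topplings can never overtake an odometer that equals $b$ on $\partial B$ and is stable in $B$. So $u^{B,b}$ is the smallest such odometer. This is the least action principle. We will use the following standard properties.
\begin{itemize}
\item[(A1)] $u^{B,b}$ is non-decreasing in $b$ and under the addition of particles, and non-increasing in the marks.
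\item[(A2)] If $Q\subset B$ and $b'$ is the restriction of $u^{B,b}$ to $\partial Q$, then $u^{B,b}=u^{Q,b'}$ on $Q$.
\item[(A3)] Adding particles in stages and stabilising after each stage gives the same total odometer as adding them at once. After a stage, the unused instructions have the law of fresh instructions for the current sleeping configuration.
\end{itemize}
For (A2), note that lowering $u^{B,b}$ to $u^{Q,b'}$ on $Q$ preserves stability in $B\setminus Q$. For (A3), note that the current mark equals $1$ at an occupied site and has not been consulted at an empty site.

Levine and Liang \cite{LL} proved that $\cS_V\one_V\sim\pi_V$, where $\one_V$ has one active particle per site, and that $\cS_V(\eta+\delta_x)\sim\pi_V$ for $\eta\sim\pi_V$ and every $x\in V$. Hence $\cS_V\eta\sim\pi_V$ whenever $\eta$ has an active particle at every site of $V$.

\textit{The linear balance.} The next identity resembles the linear relation between particle counts in \cite{JMT}. Green functions have been used in this way since the work on internal DLA \cite{LBG}. We call an odometer \emph{adapted} if it is produced by a sequence of topplings in which each choice of the next site, and the decision to stop, is independent of the unused jump instructions.

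\begin{lemma}\label{lem:balance}
For every finite $B$ and every odometer $u$,
\begin{equation}\label{e:balance}
u=H_Bu+G_B(\eta-\eta^u)+\cM_B[u]\qquad\text{on }B,
\end{equation}
where
\[
\cM_B[u](z)=\sum_{y\in\bar B}\sum_{j\le u(y)}\big(G_B(J_y(j),z)-PG_B(y,z)\big).
\]
If $\eta\sim\pi_V$, $\zeta$ is a deterministic configuration of active particles in $V$, and $u$ is the odometer of $\eta+\zeta$ in $V$, then
\begin{equation}\label{e:mean}
\E u=G_V\zeta\le G\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=G_B(\cdot,z)$. Summing the changes of $g$ over all jumps gives
\[
\sum_xg(x)\big(\eta^u(x)-\eta(x)\big)=\cM_B[u](z)+\sum_yu(y)(Pg-g)(y).
\]
The function $Pg-g$ equals $-\delta_z$ on $B$, equals the exit distribution from $z$ on $\partial B$, and vanishes elsewhere. This proves \eqref{e:balance}. For \eqref{e:mean}, take $B=V$. The final configuration has law $\pi_V$, and $\cM_V[u](z)$ is a martingale with bounded increments stopped at an integrable time.
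\end{proof}

\textit{Driven chains.} Let $B$ be a rectangle, that is, a product of integer intervals. A \emph{driven chain} in $B$ is a process $(X_k)_{k\ge0}$ adapted to a filtration $(\cF_k)$, such that $X_0\sim\pi_B$ and, given $\cF_k$, the configuration $X_{k+1}$ has the law of $\cS_B(X_k+\delta_{x_k})$. Here $x_k$ is an $\cF_k$-measurable site of the inner boundary. Since $x_k$ may depend on the past, $X_k$ need not have law $\pi_B$.

A random configuration is a \emph{$(B,m)$-state} if its restriction to $B$ has the law of $X_T$, for some driven chain and some stopping time $T$ with $\E T\le m$. Only laws matter here. We may therefore always realise the chain with instructions: generate $X_0$ in any convenient way, and draw $x_k$ and the decision to stop from their conditional law given the history of the chain, using independent randomness.

The next lemma says that a small rectangle inside a larger system sees a driven chain. In dimension one this observation, combined with a union bound over $T$, is due to Johnson, Junge and Meisel \cite{JJM}.

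\begin{lemma}\label{lem:restrict}
Let $Q$ be a rectangle of diameter at most $R$. Suppose that either
\begin{itemize}
\item[(a)] $X\sim\pi_V$ for some $V\supset Q$, and $m=0$, or
\item[(b)] $X\in\{0,1\}^B$ is a $(B,m)$-state for a rectangle $B\supset Q$ of diameter at most $R$.
\end{itemize}
Let $\zeta$ be a random configuration of active particles on the inner boundary of $Q$, which may depend on $X$. Then $\cS_Q(X+\zeta)$, computed with fresh instructions, is a $(Q,m')$-state with $m'=CR^{d+2}(1+m)+\E|\zeta|$. In particular, taking $\zeta=0$, so is $X$.
\end{lemma}

\begin{proof}
In case (a), generate $X$ as $\cS_V(\eta+\one_Q)$ with $\eta\sim\pi_V$, toppling outside $Q$ only while $Q$ is stable. The first stabilisation of $Q$ has law $\pi_Q$, and each later entry of a particle into $Q$ starts a step of a driven chain. By \eqref{e:mean}, the expected number of entries is at most $\sum_{y\in\partial Q}G\one_Q(y)\le CR^{d+1}$.

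In case (b), generate $X_0=\cS_B\one_B$ and all later steps with the same priority rule. Each particle performs a simple random walk until it leaves $B$. So the expected number of additions and jumps up to step $T$ is at most $CR^2(|B|+m)$.

In both cases, finish by adding the particles of $\zeta$ one at a time, stop there, and continue the chain arbitrarily afterwards.
\end{proof}

\paragraph{Outline of the paper.}
Section~\ref{sec:flat} deduces Theorem~\ref{thm:flat} from Propositions~\ref{prop:weak} and~\ref{prop:strong}. Section~\ref{sec:odo} collects estimates on odometers, and Section~\ref{sec:props} proves the two propositions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:lower}, which begins with an outline of that argument. Two elementary lemmas are proved in the Appendix.

\section{Proof of Theorem~\ref{thm:flat} from two improvement estimates}\label{sec:flat}

In Sections~\ref{sec:flat}--\ref{sec:props} we fix a state $\pi$ satisfying \eqref{e:var}. Note that $\beta_0<2$. For $\beta\ge0$, consider the following statement.
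\begin{itemize}
\item[$\Hyp{\beta}$] For each fixed $A$, we have $D_B(X)\prec R^\beta$ uniformly over rectangles $B$ of diameter at most $R$ and $(B,R^A)$-states $X$.
\end{itemize}
Since $G_B1\le CR^2$, the statement $\Hyp{2}$ is true. We will lower the exponent to $\beta_0$.

By Lemma~\ref{lem:restrict}, $\Hyp{\beta}$ also applies on smaller scales. If $X$ is a $(B,R^A)$-state and $r\ge R^c$, then $D_Q(X)\prec r^\beta$ for all rectangles $Q\subset B$ of diameter at most $Cr$. The same bound holds under $\pi_V$ for $V\supset Q$, and hence under $\pi$.

The first step uses the variance to gain a small power, with a modest probability. The second step makes a gain overwhelmingly likely.

\begin{proposition}[Improvement with polynomial probability]\label{prop:weak}
Let $\beta_0<\beta\le2$ and assume $\Hyp{\beta}$. There is $\kappa\in(0,1)$ such that, for all large $r$,
\[
\pi_{Q_r}\big(D_{Q_r}>r^{\beta-\kappa}\big)\le r^{-\kappa}.
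\]
\end{proposition}

\begin{proposition}[Improvement with overwhelming probability]\label{prop:strong}
Let $\beta_0<\beta\le2$ and assume $\Hyp{\beta}$. There is $\beta'\in(0,\beta)$ such that, for each fixed $A$, we have $D_{Q_R}(X)\prec R^{\beta'}$ uniformly over $(Q_{4R},R^A)$-states $X$.
\end{proposition}

To pass from one scale to a larger one we use the following lemma, which is proved in Section~\ref{ssec:cover}.

\begin{lemma}\label{lem:cover}
Let $B$ be a rectangle, $f:B\to\mathbb R$ and $s\in\N$. Put $e(y)=|G_{B\cap Q_s(y)}f(y)|$. Suppose that $e\le a$ on $B$. Suppose also that $e(y)\le a'$ whenever $Q_{4s}(y)\subset B$ and $y$ lies outside a given union of $n$ translates of $Q_{2s}$. Then
\[
|G_Bf(z)|\le C(1+n)\,a+a's^{-2}\,\E_z\tau_B,\qquad z\in B.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
It suffices to prove $\Hyp{\beta_0}$. Let $\beta$ be the infimum of the exponents in $[\beta_0,2]$ for which the statement holds. By the definition of $\prec$, $\Hyp{\beta}$ holds. Suppose that $\beta>\beta_0$. Take $\beta'$ from Proposition~\ref{prop:strong}, and put $\gamma=(\beta-\beta')/4$ and $s=\lceil R^{1-\gamma}\rceil$.

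Let $X$ be a $(B,R^A)$-state, where $B$ has diameter at most $R$. We apply Lemma~\ref{lem:cover} to $f=X-\rho$ with $n=0$. By $\Hyp{\beta}$ we may take $a\prec s^\beta$. By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:strong} we may take $a'\prec s^{\beta'}$. Hence
\[
D_B(X)\prec s^\beta+(R/s)^2s^{\beta'}\le CR^{\beta(1-\gamma)}+CR^{\beta'+2\gamma}.
\]
Both exponents are smaller than $\beta$ and do not depend on $A$. This contradicts the definition of $\beta$.
\end{proof}

\section{Estimates for odometers}\label{sec:odo}

We first control the error term in \eqref{e:balance} by an exponential super-martingale, as is done for the deviation process in \cite{JMT}.

\begin{lemma}\label{lem:noise}
Let $B$ have diameter at most $CR$, and let $u$ be adapted. Then $\E[\cM_B[u](z)^2]\le C\max_y\E u(y)$ for $z\in B$, and w.o.p.
\begin{align}
\|\cM_B[u]\|_B&\le\|u\|_{\bar B}^{2/3}+\log^4R,\label{e:noise}\\
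\|u\|_{\bar B}&\le C\big(\|u\|_{\partial B}+\|G_B(\eta-\eta^u)\|_B+\log^4R\big).\label{e:self}
\end{align}
\end{lemma}

\begin{proof}
Let $g=G_B(\cdot,z)$. A toppling at $y$ adds to $\cM=\cM_B[u](z)$ a centred variable of modulus at most $g_0$. Its variance $\Gamma(y)$ satisfies
\[
\sum_y\Gamma(y)\le\sum_{y,y'}P(y,y')\big(g(y')-g(y)\big)^2=2g(z)\le2g_0 .
\]
This gives the bound on the second moment.

For $|h|\le1/g_0$, the process $\exp(h\cM-h^2\sum_yu(y)\Gamma(y))$ is a super-martingale along the sequence of topplings. Given $m\in\N_0$, put $a=m^{2/3}+\log^4R$ and $h=\pm1/(4g_0\sqrt a)$. Since $m\le a^{3/2}$,
\[
\P\big(|\cM|\ge a,\ \|u\|_{\bar B}=m\big)\le2e^{-|h|a+2g_0h^2m}\le2e^{-\sqrt a/(8g_0)}.
\]
Summing over $m$ and $z$ proves \eqref{e:noise}. Inserting \eqref{e:noise} into \eqref{e:balance} gives \eqref{e:self}.
\end{proof}

The next lemma is a Harnack inequality for odometers.

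\begin{lemma}\label{lem:harnack}
Fix $A,\eps>0$. Let $u$ be adapted and let $D\ge R^\eps$. W.o.p.\ the following implication holds: if $\|u\|_{\bar Q_{3R}}\le R^A$ and $\|G_{Q_{3R}}(\eta-\eta^u)\|_{Q_{3R}}\le D$, then
\[
\max_{Q_{2R}}u\le C\Big(\min_{Q_{2R}}u+D\Big).
\]
\end{lemma}

\begin{proof}
Choose $m\in\N$ with $(2/3)^mA\le\eps$. For $0\le j\le m$, let $B_j=Q_{3R-\lfloor jR/m\rfloor}$ and $a_j=\|u\|_{\bar B_j}$. By \eqref{e:nested}, \eqref{e:balance} and \eqref{e:noise}, we have $|u-H_{B_j}u|\le3D+a_j^{2/3}$ on $B_j$. The function $H_{B_j}u$ is non-negative and harmonic in $B_j$, so its values on $\bar B_{j+1}$ are comparable. Therefore
\[
a_{j+1}\le C\Big(\min_{Q_{2R}}u+D+a_j^{2/3}\Big).
\]
Iterating $m$ times from $a_0\le R^A$ proves the claim.
\end{proof}

Hoffman, Johnson, Junge and Meisel \cite[Theorem~1.2]{HJJM} discovered that a stabilisation which is very likely to visit every site is almost stationary. We prove the variant that we need.

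\begin{lemma}\label{lem:mix}
Let $\eta$ be a deterministic configuration in a finite set $B$, possibly with sleeping particles, and let $u$ be its odometer in $B$. The total variation distance between the law of $\cS_B\eta$ and $\pi_B$ is at most $2\sum_{x,y\in B}G_B(x,y)\,\P(u(y)\le1)$.
\end{lemma}

\begin{proof}
Let $\nu_x$ be the law of $\cS_B(\eta+\delta_x)$. For $x\notin B$ this is the law $\nu$ of $\cS_B\eta$. Fix $y\in B$ and couple two systems. The first starts from $\eta+\delta_y$. The second starts from $\eta+\delta_{J_y(1)}$, and at $y$ it uses the jumps $J_y(2),J_y(3),\dots$ and the marks $\omega_y(0),\omega_y(2),\omega_y(3),\dots$. All other instructions are shared. The outcomes have laws $\nu_y$ and $\sum_{y'}P(y,y')\nu_{y'}$.

An odometer $v$ in the second system gives the same particle counts as $v+\delta_y$ in the first. If $v(y)\ge1$, one of them is stable exactly when the other is. Let $u_1,u_2$ be the odometers of the two systems. By least action, the outcomes agree when $u_1(y)\ge2$ and $u_2(y)\ge1$. By (A1), this fails with probability at most $2\P(u(y)\le1)$.

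Now use the identity
\[
\nu_x-\nu=\sum_{y\in B}G_B(x,y)\Big(\nu_y-\sum_{y'}P(y,y')\nu_{y'}\Big).
\]
It shows that adding a particle at $x$ changes the law of the outcome by at most $2\sum_yG_B(x,y)\P(u(y)\le1)$. Add one particle at each site in turn. The probabilities $\P(u(y)\le1)$ can only decrease along the way, and the final law is $\pi_B$.
\end{proof}

We apply this to a cube whose boundary sites are toppled a prescribed number of times.

\begin{lemma}\label{lem:test}
Assume $\Hyp{\beta}$, and fix $A,\eps,C_0>0$. Let $Q$ be a translate of $Q_r$, and let $r^{\beta+\eps}\le t\le r^A$. Let $X$ be as in Lemma~\ref{lem:restrict}, with $R,m\le r^A$. Let $b:\partial Q\to\N_0$ be determined by $X$, with $t/2\le b\le C_0t$. Starting from $X$ with fresh instructions, let $u^b=u^{Q,b}$, and let $Y^b$ be the resulting configuration in $Q$. Then w.o.p.
\begin{equation}\label{e:test}
\|u^b-H_Qb-G_Q(X-Y^b)\|_Q\le Ct^{2/3},
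\end{equation}
and w.o.p.\ the conditional law of $Y^b$ given $X$ is within total variation distance $1/r$ of $\pi_Q$.
\end{lemma}

\begin{proof}
We have $Y^b=\cS_Q(X+\zeta)$, where $\zeta$ consists of the particles sent in from $\partial Q$, and $|\zeta|\le Ctr^{d-1}$. Lemma~\ref{lem:restrict} and $\Hyp{\beta}$ give $D_Q(X)+D_Q(Y^b)\prec r^\beta$. So \eqref{e:self} gives $\|u^b\|_{\bar Q}\le Ct$ w.o.p., and \eqref{e:noise} gives \eqref{e:test}. In particular, $u^b\ge t/4$ on $Q$ w.o.p. Apply Lemma~\ref{lem:mix} conditionally on $(X,\zeta)$. The expected total variation distance is then smaller than any power of $r$, and Markov's inequality completes the proof.
\end{proof}

Finally, we need a source of particles whose potential is of order $t$ on $Q_r$. For $t\ge1$ and large $r$, let $\ell=\lceil(r^2/t)^{1/d}\rceil$. Let $\zeta_{r,t}$ have $\lceil C't\ell^d/r^2\rceil$ active particles at every site of $\ell\Z^d\cap Q_r(3re_1)$, where $C'$ is a large constant. This source vanishes on $\bar Q_r$ and has total mass of order $C'tr^{d-2}$. The Green function estimates give
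\begin{equation}\label{e:source}
G\zeta_{r,t}(z)\le Ct\,(1+|z|/r)^{2-d}\ \text{ on }\Z^d,\qquad
G_B\zeta_{r,t}\ge t\ \text{ on }\bar Q_r\ \text{ if }B\supset Q_{8r}.
\end{equation}

\section{Proof of Propositions~\ref{prop:weak} and~\ref{prop:strong}}\label{sec:props}

Throughout this section, $\beta_0<\beta\le2$ and $\Hyp{\beta}$ holds.

\subsection{An improvement in infinite volume}

The assumption on the variance enters through the following lemma, which is proved in Section~\ref{ssec:spectral}.

\begin{lemma}\label{lem:spectral}
Under \eqref{e:var}, we have $\Var_\pi(\tP^n\eta(x))\le Cn^{\alpha/2-d}$ for all $n\ge1$ and $x\in\Z^d$.
\end{lemma}

\begin{lemma}\label{lem:infinite}
There is $\kappa_1\in(0,\beta/24]$ such that $\pi(D_{Q_R}>R^{\beta-\kappa_1})\le R^{-\kappa_1}$ for all large $R$.
\end{lemma}

\begin{proof}
Put $\gamma=(\beta-\beta_0)/(8d)$, $s=\lceil R^{1-\gamma}\rceil$, $n=s^2$, $B=Q_R$ and $\bar\eta=\eta-\rho$. Let $h=\frac12\sum_{k<2n}\tP^k\bar\eta$. Then $\bar\eta=(I-P)h+\tP^{2n}\bar\eta$, so
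\begin{equation}\label{e:split}
G_B\bar\eta=(h-H_Bh)+G_B\tP^{2n}\bar\eta\qquad\text{on }B.
\end{equation}

For the first term, fix $x\in\bar B$, and let $Q=Q_{\lceil s\log^2R\rceil}(x)$ and $F=G_Q\bar\eta$. We have $(I-\tP)F=\bar\eta/2$ on $Q$ and $|F|\le CR^2$. The lazy walk from $x$ leaves $Q$ within $2n$ steps with probability at most $Ce^{-c\log^4R}$. Hence $h(x)=F(x)-\tP^{2n}F(x)+o(1)$, and $\Hyp{\beta}$ gives $\|h\|_{\bar B}\prec R^{\beta-\beta\gamma}$.

For the second term, Jensen's inequality gives
\[
\|\tP^{2n}\bar\eta\|_B^2\le\sum_y\Big(\max_{x\in B}\tP^n(x,y)\Big)\big(\tP^n\bar\eta(y)\big)^2 .
\]
By the Gaussian bound, the weights sum to at most $C(R/s)^d$. By Lemma~\ref{lem:spectral}, each square has mean at most $Cs^{2\beta_0-4}$. So the $L^2(\pi)$-norm of $\|G_B\tP^{2n}\bar\eta\|_B$ is at most
\[
CR^2(R/s)^{d/2}s^{\beta_0-2}\le CR^{\beta_0+2d\gamma}=CR^{\beta-6d\gamma}.
\]
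The claim follows from \eqref{e:split} and Chebyshev's inequality, with $\kappa_1=\beta\gamma/2$.
\end{proof}

\subsection{Transfer to a finite cube}

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
Put $\delta=\kappa_1/16$ and
\[
R=\lceil r^{1+4\delta}\rceil,\qquad t=r^{\beta+\delta},\qquad K=r^{\beta-\delta},\qquad B=Q_R,\qquad Q=Q_r .
\]
Draw $V$ from the mixture that defines $\mu_n$. We take $n\ge4R$ so large that Lemma~\ref{lem:infinite} holds for $\mu_n$ with the bound $2R^{-\kappa_1}$. Given $V$, let $\eta_0\sim\pi_V$ and $\zeta=\zeta_{r,t}$. Let $u$ be the odometer of $\eta_0+\zeta$ in $V$, and let $\eta_1$ be the outcome. Both $\eta_0$ and $\eta_1$ have law $\mu_n$.

We claim that each of the following holds with probability at least $1-Cr^{-2\delta}$.
\begin{enumerate}
\item $D_B(\eta_0)\le K$ and $D_B(\eta_1)\le K$. This is Lemma~\ref{lem:infinite}, since $R^{\beta-\kappa_1}\le Cr^{\beta-8\delta}$.
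\item $0\le H_Bu\le K$ on $\bar Q$. Indeed, \eqref{e:mean} and \eqref{e:source} give $\E H_Bu(0)\le Ctr/R\le Cr^{\beta-3\delta}$. Now use the inequalities of Markov and Harnack.
\item $\|\cM_B[u]\|_B\le K$. To see this, put $D=r^{\beta+9\delta}$. Since $\E u\le Ct$, with the required probability we have $u(0)\le D$ and $\|u\|_{\bar Q_{3R}}\le R^{d+4}$. By $\Hyp{\beta}$ and \eqref{e:source}, w.o.p.\ $\|G_{Q_{3R}}(\eta_0+\zeta-\eta_1)\|_{Q_{3R}}\le D$. Lemma~\ref{lem:harnack} gives $\|u\|_{\bar B}\le CD$. Now use \eqref{e:noise} and $D^{2/3}=o(K)$.
\end{enumerate}
When all three hold, \eqref{e:balance} and \eqref{e:nested} give
\begin{equation}\label{e:close}
|u-G_B\zeta|\le4K\ \text{ on }\bar Q,\qquad D_Q(\eta_0)\le2K .
\end{equation}

Define the deterministic boundary values $b^+=\lceil G_B\zeta+4K\rceil$ and $b^-=\lfloor G_B\zeta-4K\rfloor$ on $\partial Q$. Run the two problems of Lemma~\ref{lem:test} from $\eta_0$, with the same instructions as $u$. Since $\zeta$ vanishes on $Q$, (A1) and (A2) show that $u^{b^-}\le u\le u^{b^+}$ on $Q$ whenever \eqref{e:close} holds. Moreover, $G_B\zeta$ is harmonic in $Q$. Thus \eqref{e:test} yields
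\[
G_Q(Y^{b^+}-\rho)\le H_Qb^+-u+D_Q(\eta_0)+Ct^{2/3}\le11K,
\]
and in the same way $G_Q(Y^{b^-}-\rho)\ge-11K$. The laws of $Y^{b^\pm}$ are within distance $2/r$ of $\pi_Q$. Hence $\pi_Q(D_Q>11K)\le Cr^{-2\delta}$, and we may take $\kappa=\delta/2$.
\end{proof}

\subsection{Amplification of the probability}

The deviations of $X$ in disjoint small cubes are not independent, because the cubes interact through their boundary odometers. To recover independence, we test each cube against a short list of boundary values, given by quadratic polynomials up to a known correction. Comparison with quadratic polynomials on a mesoscopic scale is borrowed from stochastic homogenisation \cite{CS}.

\begin{proof}[Proof of Proposition~\ref{prop:strong}]
Let $B=Q_{4R}$ and $d'=(d+1)(d+2)/2$, and take $\kappa$ from Proposition~\ref{prop:weak}. For a small $a>0$, put
\[
M=R^a,\quad s=\lfloor RM^{-\beta/8}\rfloor,\quad w=\lfloor s/M\rfloor,\quad r=\lfloor s/M^6\rfloor,\quad t=s^\beta M,\quad K=tM^{-14}.
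\]
We choose $a=a(d,\beta,\kappa)$ so small that, for large $R$,
\begin{equation}\label{e:param}
r\ge R^{1/2},\qquad K\ge r^{\beta-\kappa},\qquad t^{2/3}=o(K),\qquad M^{7d+14d'}=o(r^\kappa).
\end{equation}
Note also that $R/r\le CM^7$, $t\ge r^{\beta+a}$ and $R^\beta\le CtM^{-1/2}$.

We will show that $D_{Q_R}(X_T)\prec s^\beta$ for a driven chain in $B$. This proves the proposition with $\beta'=\beta(1-a\beta/8)$. By Markov's inequality and a union bound, it suffices to do so for deterministic $T\le R^A$, with $A$ fixed but arbitrary.

\medskip
\textit{Step 1: Restarting shortly before time $T$.}
We may generate $X_0$ by starting from $\pi_B$ and adding $R^3$ particles at every site of the inner boundary. After enlarging $A$, we may therefore assume that the chain begins with these deterministic steps and that they are complete at time $T$.

Let $u_k$ be the total odometer of the first $k$ steps. By $\Hyp{\beta}$, w.o.p.
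\begin{equation}\label{e:apriori}
D_B(X_k)\le tM^{-1/4}\qquad\text{for all }k\le T.
\end{equation}
By \eqref{e:self}, w.o.p.\ $\|u_T\|_B\le R^{A+1}$, and $\|u_{k+1}-u_k\|_B\le t$ for all $k<T$. The particles $\zeta$ added in the initial deterministic steps satisfy $R^3\le G_B\zeta\le2dR^3$ on $B$. So \eqref{e:balance} and Lemma~\ref{lem:noise} give $u_T\ge R^3/2\ge t$ on $B$, w.o.p.

Consider the last $k$ for which $\min_{Q_{2R}}(u_T-u_k)\ge t$. No particles are added in $Q_{3R}$, so Lemma~\ref{lem:harnack} applies with $D=t$, simultaneously to all the odometers $u_T-u_j$. Using it for $j=k+1$, we find that $v=u_T-u_k$ satisfies
\begin{equation}\label{e:window}
t\le v\le C_1t\qquad\text{on }Q_{2R}
\end{equation}
for a constant $C_1$. By a union bound, it now suffices to fix a deterministic $k<T$ and prove the estimate on the event \eqref{e:window}.

Put $\psi=G_B(X_k-\rho)$ and $F=v-\psi$. By \eqref{e:apriori}, $|\psi|=o(t)$. By \eqref{e:nested}, \eqref{e:balance} and \eqref{e:noise}, w.o.p.\ the event \eqref{e:window} implies that
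\begin{equation}\label{e:F}
\|H_\Lambda F-F-G_\Lambda(X_T-\rho)\|_\Lambda\le K\qquad\text{for all cubes }\Lambda\subset Q_R .
\end{equation}

\medskip
\textit{Step 2: There are few bad cubes.}
A \emph{grid cube} is a cube $Q=Q_r(z)$ with $z\in\lfloor r/2\rfloor\Z^d\cap Q_{2R}$. There are at most $CM^{7d}$ of them. The polynomials of degree at most two, with the norm $\|\cdot\|_{\bar Q}$, form a space of dimension $d'$. Its ball of radius $3C_1t$ has a deterministic $K$-net $\cN_Q$ with at most $CM^{14d'}$ elements.

For $\phi\in\cN_Q$, put $b_\phi=\lfloor\psi+\phi\rfloor$ on $\partial Q$. Call $\phi$ \emph{admissible} if $t/2\le b_\phi\le2C_1t$. Both $b_\phi$ and its admissibility are determined by $X_k$. For every admissible $\phi$, run the problem of Lemma~\ref{lem:test} from $X_k$, using the instructions that are unused at time $k$. (To apply that lemma, replace an inadmissible $b_\phi$ by $\lceil t\rceil$.) W.o.p.\ \eqref{e:test} holds for all these problems. Call $Q$ \emph{bad} if $D_Q(Y^{b_\phi})>K$ for some admissible $\phi$.

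By Lemma~\ref{lem:test}, Proposition~\ref{prop:weak} and \eqref{e:param}, w.o.p.
\[
\sum_Q\P(Q\text{ is bad}\mid X_k)\le CM^{7d+14d'}r^{-\kappa}\le1 .
\]
Given $X_k$, whether $Q$ is bad depends only on the unused instructions in $\bar Q$. Split the grid cubes into a bounded number of classes, within each of which the sets $\bar Q$ are disjoint. In each class, the conditional probability of at least $j$ bad cubes is then at most $1/j!$. So w.o.p.\ there are at most $C\log^2R$ bad cubes.

\medskip
\textit{Step 3: Improvement away from bad cubes.}
We claim that, on the event \eqref{e:window},
\begin{equation}\label{e:good}
D_\Lambda(X_T)\prec s^\beta M^{-\beta/2}
\end{equation}
for every $\Lambda=Q_s(y)\subset Q_R$ that meets no bad cube. Put $H=H_\Lambda F$ and $\theta=32K/r^2$. Then $|H|\le Ct$. Let $x_*$ maximise $H(x)-F(x)+\theta|x-y|^2$ over $\bar\Lambda$, with maximum $m_*$. The function
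\[
\Psi(x)=H(x)+\theta|x-y|^2-m_*
\]
satisfies $\Psi\le F$ on $\bar\Lambda$ and $\Psi(x_*)=F(x_*)$.

Suppose that $Q_w(x_*)\subset\Lambda$. Choose a grid cube $Q=Q_r(z)$ with $\|z-x_*\|_\infty\le r/2$. It is not bad. By the difference estimates for $H$, on $\bar Q$ the function $\Psi$ is within $Ct(r/w)^3\le K$ of a polynomial of degree at most two. Its oscillation on $\bar Q$ is at most $Ctr/w+C\theta sr=o(t)$. Since $\psi=o(t)$, it follows that $\Psi=v(x_*)+o(t)$ on $\bar Q$. Hence there is $\phi\in\cN_Q$ with
\[
\Psi-4K\le\phi\le\Psi\qquad\text{on }\bar Q,
\]
and this $\phi$ is admissible by \eqref{e:window}.

We have $b_\phi\le\psi+F=v$ on $\partial Q$, and no particles are added in $Q$. So $v\ge u^{b_\phi}$ on $Q$, by (A1) and (A2). Now use \eqref{e:test}, the bound $D_Q(Y^{b_\phi})\le K$, and the identity $\psi=H_Q\psi+G_Q(X_k-\rho)$. They give
\[
v(x_*)\ge\psi(x_*)+H_Q\Psi(x_*)-6K .
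\]
But $(P-I)\Psi=\theta$ on $Q$ and $\E_{x_*}\tau_Q\ge r^2/4$, so $H_Q\Psi(x_*)\ge\Psi(x_*)+8K$. This yields $v(x_*)\ge v(x_*)+2K$, a contradiction. Hence $Q_w(x_*)\not\subset\Lambda$.

The same conclusion holds for a minimiser of $H-F-\theta|\cdot-y|^2$. In that case $\Psi$ is defined with $-\theta$ and touches $F$ from above. We choose $\Psi\le\phi\le\Psi+4K$. Then $b_\phi\ge v$ on $\partial Q$, because $v$ takes integer values, and all the inequalities are reversed.

By \eqref{e:F}, and since $H=F$ on $\partial\Lambda$, we obtain
\[
D_\Lambda(X_T)\le\max_{x\in\Lambda:\,Q_w(x)\not\subset\Lambda}|G_\Lambda(X_T-\rho)(x)|+C\theta s^2+2K .
\]
The last two terms are at most $Cs^\beta/M$. For $x$ in the maximum, $\E_x\tau_\Lambda\le Cws$. Apply Lemma~\ref{lem:cover} to $\Lambda$ at scale $\lceil\sqrt{ws}\,\rceil$, with $n=0$ and both local bounds supplied by $\Hyp{\beta}$. It shows that the maximum is $\prec(ws)^{\beta/2}\le s^\beta M^{-\beta/2}$. Since $\beta\le2$, this proves \eqref{e:good}.

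\medskip
\textit{Step 4: Conclusion.}
Apply Lemma~\ref{lem:cover} to $Q_R$ at scale $s$. The exceptional cubes are $Q_{2s}(z)$, where $z$ ranges over the centres of bad cubes. By $\Hyp{\beta}$, Step~2 and \eqref{e:good},
\[
D_{Q_R}(X_T)\prec s^\beta+(R/s)^2s^\beta M^{-\beta/2}\le Cs^\beta .\qedhere
\]
\end{proof}

\section{The lower bound on the variance}\label{sec:lower}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

Suppose that \eqref{e:var} holds with $\alpha<d$. We add a source of potential $t\approx L^{\beta_0}$ to a stationary configuration. By $\Hyp{\beta_0}$, this is enough to make every site of $Q_L$ topple. A typical site then reveals about $t$ marks, which are its chances to retain a particle. The centred sum $Z$ of these marks has variance of order $tL^d$.

Suppose that raising the sleeping rate has an effect of order one on the final density. Then $Z$ has covariance of order $L^d$ with a smoothed count of the particles in $Q_L$. By the Cauchy--Schwarz inequality, this count has variance at least of order $L^d/t$, so $\alpha\ge d-\beta_0$. This last step is in the spirit of the bound of Chayes, Chayes, Fisher and Spencer \cite{CCFS}.

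It remains to show that the marks really have such an effect. Removing the last mark at an occupied site wakes a particle. We know the mean effect of \emph{adding} a particle, by \eqref{e:mean}. We will show that \emph{waking} one is almost as effective.

\subsection{Auxiliary statements}

For the rest of the section we assume \eqref{e:var} with $\alpha<d$. Then $\beta_0<1/2$, and $\Hyp{\beta_0}$ holds by Section~\ref{sec:flat}. Fix $0<\eps<1/(8d)$, let $L$ be large, and let $V\supset Q_{L^3}$ be finite. All estimates are uniform in $V$.

Let $\eta\sim\pi_V$, and take one set of fresh instructions. Let $U_y$ be the odometer of $\eta+\delta_y$ in $V$. Let $W_y$ be the odometer of $\eta$ in $V$ when the mark $\omega_y(0)$ is set to $0$. Thus $W_y=0$ if $y$ is empty, and otherwise the particle at $y$ is forced to jump. If $y$ is occupied, then $U_y(y)\ge1$, so $U_y$ is stable for the problem that defines $W_y$. Hence
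\begin{equation}\label{e:WU}
W_y\le U_y,\qquad\E W_y(z)\le\E U_y(z)=G_V(y,z)\le G(y,z).
\end{equation}

\begin{lemma}\label{lem:visit}
Let $t=L^{\beta_0+\eps}$. W.o.p.\ the odometer of $\eta+\zeta_{L,t}$ in $V$ is positive on $Q_L$.
\end{lemma}

\begin{lemma}\label{lem:ui}
If the complement of an event $E$ holds w.o.p., then $\E[U_y(z);E]=o(L^{2-d})$ uniformly in $y,z\in Q_L$.
\end{lemma}

\begin{proposition}[Effect of waking a particle]\label{prop:wake}
We have
\[
\sum_{y,z\in Q_L}\E W_y(z)\ge cL^{d+2-d\eps}.
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemmas~\ref{lem:visit} and~\ref{lem:ui} and Proposition~\ref{prop:wake}]
Put $n_1=L^2$ and $n_2=\lceil L^{2+4d\eps}\rceil$, and define
\[
\varphi(x)=\sum_{n_1\le n<n_2}\tP^n(0,x),\qquad\Phi(\eta)=\sum_x\varphi(x)\eta(x).
\]
The function $\varphi$ is supported in $V$, and $(I-P)\varphi=2\tP^{n_1}(0,\cdot)-2\tP^{n_2}(0,\cdot)$.

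Let $\eta_0\sim\pi_V$ and $t=L^{\beta_0+\eps}$. Let $u$ be the odometer of $\eta_0+\zeta_{L,t}$ in $V$, and let $\eta_1\sim\pi_V$ be the outcome. Put
\[
Z=\sum_{y\in Q_L}\sum_{j\ge1}\one\{u(y)\ge j\}\big(\omega_y(j)-p\big).
\]
If we reveal $\omega_y(j)$ at the $j$th toppling of $y$, then $Z$ is the final value of a martingale. So $\E Z=0$, and by \eqref{e:mean} and \eqref{e:source},
\begin{equation}\label{e:Z}
\E Z^2=pq\sum_{y\in Q_L}\E u(y)\le CtL^d .
\end{equation}

We compute the covariance of $Z$ and $\Phi(\eta_1)$ by a formula of Russo type; for ARW such formulas go back to Taggi \cite{T2}. Fix $y\in Q_L$ and $j\ge1$. The event $\{u(y)\ge j\}$ does not depend on $\omega_y(j)$. Let $u^{(i)}$ and $\eta^{(i)}$ be the odometer and the outcome when $\omega_y(j)$ is set to $i\in\{0,1\}$. The term $(y,j)$ contributes
\[
pq\,\E\big[\Phi(\eta^{(1)})-\Phi(\eta^{(0)});\ u(y)\ge j\big]
\]
to the covariance. By least action, $u^{(0)}=u^{(1)}$ unless $u^{(1)}(y)=j$ and $\eta^{(1)}(y)=1$. In that case $\eta^{(0)}$ arises from $\eta^{(1)}$ by forcing the particle at $y$ to jump and then stabilising.

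Define $W_y$ and $U_y$ from $\eta_1$ and the instructions not used by $u$. The event $\{u(y)=j,\ \eta_1(y)=1\}$ forces $\omega_y(j)=1$, which accounts for the factor $p$. So the contribution equals
\[
q\,\E\big[\Phi(\eta_1)-\Phi(\eta_1^{W_y});\ u(y)=j\big].
\]
A toppling at $z$ decreases $\Phi$ by $(I-P)\varphi(z)$ on average. Summing over $j$ and $y$, we obtain
\begin{equation}\label{e:russo}
\Cov(\Phi(\eta_1),Z)=2q\sum_{y\in Q_L}\sum_z\big(\tP^{n_1}(0,z)-\tP^{n_2}(0,z)\big)\,\E[W_y(z);\ u(y)\ge1].
\end{equation}

By \eqref{e:WU} and Lemmas~\ref{lem:visit} and~\ref{lem:ui}, we have $\E[W_y(z);u(y)=0]=o(L^{2-d})$ for $y,z\in Q_L$. In fact the proof of Lemma~\ref{lem:ui} gives the bound $CL^{4-2d}$; see \eqref{e:ui}. Its sum over $y,z\in Q_L$ is at most $CL^4=o(L^{d+2-d\eps})$. Since $\tP^{n_1}(0,z)\ge cL^{-d}$ on $Q_L$, Proposition~\ref{prop:wake} shows that the terms with $\tP^{n_1}$ in \eqref{e:russo} contribute at least $cL^{2-d\eps}$. By \eqref{e:WU}, the terms with $\tP^{n_2}$ have total modulus at most
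\[
2\sum_{y\in Q_L}(\tP^{n_2}G)(0,y)\le CL^dn_2^{1-d/2}\le CL^{2-2d\eps}.
\]
So the covariance is at least $cL^{2-d\eps}$. By \eqref{e:Z} and the Cauchy--Schwarz inequality,
\[
\Var_{\pi_V}(\Phi)\ge cL^{4-d-\beta_0-(2d+1)\eps}.
\]
The variance is concave in the measure, and $\Phi$ depends on finitely many sites. Hence the same bound holds under $\pi$.

On the other hand, Lemma~\ref{lem:spectral} and the triangle inequality give
\[
\Var_\pi(\Phi)\le Cn_2^2L^{\alpha-2d}\le CL^{4+\alpha-2d+8d\eps}.
\]
Letting $L\to\infty$ and then $\eps\to0$, we conclude that $\alpha\ge d-\beta_0$.

Since $\alpha<d$, this forces $\beta_0>0$. Then $\beta_0=2-d+\alpha/2$, and the inequality becomes $\alpha\ge4(d-1)/3$. For $d\ge4$ this contradicts $\alpha<d$, and for $d=3$ it reads $\alpha\ge8/3$.
\end{proof}

\subsection{Proof of the two lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:visit}]
Let $u$ be the odometer, $\eta'$ the outcome, and $R=8L$. Fix $A$. Since $\E u\le Ct\le CL$, we have $\|u\|_{\bar Q_{3R}}\le R^A$ outside an event of probability $CL^{d+1-A}$. By $\Hyp{\beta_0}$, w.o.p.\ $D_{Q_{3R}}(\eta)$ and $D_{Q_{3R}}(\eta')$ are at most $tL^{-\eps/2}$.

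Suppose that these bounds hold, together with the conclusions of Lemmas~\ref{lem:noise} and~\ref{lem:harnack}, and that $u$ vanishes somewhere in $Q_L$. Lemma~\ref{lem:harnack} with $D=Ct$ gives $\|u\|_{Q_{2R}}\le Ct$. Then \eqref{e:balance} in $Q_R$, together with \eqref{e:source} and \eqref{e:noise}, gives $u\ge t-o(t)$ on $Q_L$. This is a contradiction. Since $A$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ui}]
Apply \eqref{e:balance} to $U_y$ in $B=Q_{L^2}$. By \eqref{e:mean}, the harmonic term has mean at most $\max_{\partial B}G(y,\cdot)\le CL^{4-2d}$. The second term is at most $CL^4$ deterministically. The third has bounded second moment, by Lemma~\ref{lem:noise}. Therefore, for large $L$,
\begin{equation}\label{e:ui}
\E[U_y(z);E]\le CL^{4-2d}+CL^4\,\P(E)^{1/2}\le CL^{4-2d}.\qedhere
\end{equation}
\end{proof}

\subsection{Estimates on the effect of waking a particle}

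The proof of Proposition~\ref{prop:wake} rests on two facts. Moving an added particle by one step costs no more than waking a particle. Moreover, near every site there is a place where an added particle has no effect at all.

\begin{lemma}\label{lem:gradient}
For neighbours $y,y'\in V$ and all $z$, we have $\E(U_{y'}(z)-U_y(z))_+\le C\,\E W_y(z)$.
\end{lemma}

\begin{proof}
Let $\eta'=\cS_V(\eta+\delta_y)\sim\pi_V$. Obtain $\xi$ from $\eta'$ by emptying $y$ and adding an active particle at $y'$. Let $v$ be the odometer of $\xi$ under the instructions not used by $U_y$. The particle counts of $\eta+\delta_{y'}$ after applying $U_y$ are $\eta'-\delta_y+\delta_{y'}\le\xi$. So $U_y+v$ is stable for $\eta+\delta_{y'}$, and least action gives $U_{y'}-U_y\le v$.

After $U_y$, the current mark at $y$ is either fresh or equal to $1$. By (A1), $v$ is therefore stochastically dominated by the odometer $v'$ of $\xi$ under fresh instructions.

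Let $\eta''$ be $\eta'$ with the site $y$ occupied by a sleeping particle. If this particle is forced to jump, then with probability $1/(2d)$ we obtain $\xi$ with fresh instructions. So $\E v'(z)$ is at most $2d$ times the mean of $W_y(z)$ started from $\eta''$.

It remains to compare the law of $\eta''$ with $\pi_V$. Let $\sigma\in\{0,1\}^V$ with $\sigma(y)=1$. A particle added at $y$ to $\sigma-\delta_y$ falls asleep there with probability $p$. By stationarity, $\pi_V(\sigma)\ge p\,\pi_V(\sigma-\delta_y)$. Hence $\P(\eta''=\sigma)\le(1+1/p)\pi_V(\sigma)$, and the lemma holds with $C=2d(1+1/p)$.
\end{proof}

\begin{lemma}\label{lem:hole}
Let $\ell=\lceil L^\eps\rceil$ and $x\in Q_L$. W.o.p.\ there is $y\in Q_\ell(x)$ with $U_y=0$.
\end{lemma}

\begin{proof}
We first check that $\rho<1$, by a version of an argument from \cite{ST,T1}. Let $\bar U$ be the odometer of $\eta+\delta_0$ when all marks at $0$ are set to zero. It is independent of the marks drawn at $0$. By least action, $\bar U$ lies between $U_0$ and the odometer of $\eta+2\delta_0$, so $\E\bar U(0)\le2g_0$. Put $k=\lceil4g_0\rceil$. With probability at least $q^{k+1}/2$, we have $\bar U(0)\le k$ and the marks drawn at $0$ with indices $0,\dots,k$ all vanish. The origin is then empty in $\cS_V(\eta+\delta_0)$. This holds for every $V\ni0$, so $1-\rho\ge q^{k+1}/2$.

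Now let $Q=Q_\ell(x)$. By $\Hyp{\beta_0}$, w.o.p.
\[
G_Q(1-\eta)(x)\ge(1-\rho)\ell^2-D_Q(\eta)\ge c\ell^2 .
\]
Since $G_Q\le g_0$, there are at least $c\ell^2$ empty sites in $Q$. Their marks $\omega_y(0)$ are independent of $\eta$, so w.o.p.\ one of them equals $1$. For that site, $U_y=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wake}]
Let $x\in Q_{L/2}$ and $z\in Q_L$. On the event of Lemma~\ref{lem:hole}, follow a self-avoiding path in $Q_\ell(x)$ from a site with vanishing odometer to $x$. This gives
\[
U_x(z)\le\sum_{y,y'\in Q_\ell(x):\,|y-y'|=1}\big(U_{y'}(z)-U_y(z)\big)_+ .
\]
We have $\E U_x(z)=G_V(x,z)\ge cL^{2-d}$. By Lemma~\ref{lem:ui}, the exceptional event contributes only $o(L^{2-d})$ to this mean. So Lemma~\ref{lem:gradient} yields
\[
cL^{2-d}\le\sum_{y\in Q_\ell(x)}\E W_y(z).
\]
Now sum over $x\in Q_{L/2}$ and $z\in Q_L$. Each $y$ lies in $Q_L$ and is counted for at most $C\ell^d$ values of $x$.
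\end{proof}

\section{Appendix}

\subsection{Random walk estimates}\label{ssec:rw}

The following facts are standard for $d\ge3$; see \cite[Chapters 2, 4 and 6]{LawlerLimic}.
\begin{itemize}
\item $G(x,y)\le C(1+|x-y|)^{2-d}$, and $G_{Q_{8r}}(x,y)\ge cr^{2-d}$ for $x,y\in Q_{4r}$.
\item $\tP^n(x,y)\le Cn^{-d/2}e^{-c|x-y|^2/n}$, and $\tP^{L^2}(0,z)\ge cL^{-d}$ for $z\in Q_L$ and large $L$.
\item If $B$ is a rectangle of diameter at most $R$ and $x\in B$ is within distance $w$ of $\partial B$, then $\E_x\tau_B\le CwR$.
\item (Harnack inequality.) If $h\ge0$ is harmonic in $Q_R$, then $\max h\le C(\delta)\min h$, where the maximum and minimum are over $Q_{(1-\delta)R}$.
\item (Difference estimates.) If $h$ is harmonic in $Q_w$, its differences of order $j\le3$ on $Q_{w/2}$ are at most $Cw^{-j}\|h\|_{\bar Q_w}$. By Newton's formula, for $1\le r\le w/4$ the function $h$ is therefore within $C(r/w)^3\|h\|_{\bar Q_w}$ of a polynomial of degree at most two on $Q_r$.
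\end{itemize}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{ssec:cover}

Run a simple random walk from $y_0=z$, and cut it into stages. Stage $j$ starts at $y_j$ and ends when the walk leaves $Q_s(y_j)$, at a site $y_{j+1}$. By the strong Markov property, $|G_Bf(z)|\le\E\sum_je(y_j)$, where the sum is over the stages that start before $\tau_B$. Each stage has mean length at least $s^2$. We count three kinds of stages.

A stage with $Q_{4s}(y_j)\subset B$ ends before $\tau_B$. So the expected number of these is at most $s^{-2}\E_z\tau_B$.

If $Q_{4s}(y_j)\not\subset B$, then with probability at least $(2d)^{-4}$ four consecutive stages all end in the direction of a nearest face of $B$, and the walk leaves $B$. So the expected number of these stages is bounded.

Finally, a stage that starts in $Q_{2s}(x)$ spends its time in $Q_{3s}(x)$. Since $d\ge3$, the expected total time in that cube is at most $Cs^2$. So each of the $n$ exceptional cubes accounts for a bounded expected number of stages. \qed

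\subsection{Proof of Lemma~\ref{lem:spectral}}\label{ssec:spectral}

Let $\sigma$ be the spectral measure of the stationary field $\eta-\rho$. The Fourier transform of the indicator of $[1,L]^d$ has modulus at least $cL^d$ on $\{|k|\le1/L\}$. So \eqref{e:var} gives $\sigma(|k|\le1/L)\le CL^{\alpha-2d}$. Since $\sigma$ has mass at most one and $\alpha<2d$, it follows that $\sigma(|k|\le x)\le Cx^{2d-\alpha}$ for all $x>0$. The symbol of $\tP$ lies between $0$ and $e^{-c|k|^2}$. Hence
\[
\Var_\pi(\tP^n\eta(0))\le\int e^{-2cn|k|^2}\,d\sigma(k)\le C\sum_{j\ge0}e^{-c4^j}\big(2^j/\sqrt n\big)^{2d-\alpha}\le Cn^{\alpha/2-d}.\qed
\]

\end{document}
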